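\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\id}{injdim}
\def\Qco{\mathfrak{Qco}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\W{\mathcal{W}}
\def\Lt{\mathcal{L}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\O{\mathcal{O}}
\def\K{\mathbf{K}}
\def\G{\mathbf{G}}

\begin{document}

\title[Gorenstein Injective Envelopes]{Gorenstein Injective Envelopes in Grothendieck Categories and on Schemes}
\author{Claude}
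\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gorenstein injective objects of a Grothendieck category form the right half of a complete hereditary cotorsion pair if and only if they are closed under products. This is also equivalent to the existence of Gorenstein injective envelopes, or merely of preenvelopes. The condition can fail, even in a locally noetherian category satisfying the first two of the three axioms of a Gorenstein category.\\
It holds in $\Qco(X)$ for every locally noetherian scheme $X$, and this category is Gorenstein exactly when $X$ is Gorenstein of finite Krull dimension. It fails for a quasi-compact and quasi-separated scheme, and also for a separated scheme.
\end{abstract}
\maketitle

\section{Introduction}

Gorenstein injective modules were introduced by Enochs and Jenda in \cite{EJ95}. Over a Gorenstein ring every module can be approximated by them, and the approximations give a way of computing Tate cohomology which makes no use of projectives. This led Enochs, Estrada and Garc\'{\i}a Rozas to the notion of a Gorenstein category. Their main result \cite[Theorem 2.24]{EEG} says that in such a category the objects of finite projective dimension and the Gorenstein injective objects form a complete hereditary cotorsion pair, and that the Gorenstein injective dimensions are bounded. They applied it to quasi-coherent sheaves on locally Gorenstein projective schemes.

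The cotorsion pair exists far beyond the Gorenstein case. Write $\J$ for the class of Gorenstein injective objects and $\W={}^{\perp}\J$. Krause \cite[Theorem 7.12]{Kr} had constructed the approximations in locally noetherian categories whose derived category is compactly generated. \v Saroch and \v S\v tov\'{\i}\v cek \cite{SS} proved that $(\W,\J)$ is a perfect cotorsion pair over any ring. The most general result we know is the recent theorem of Estrada and Gillespie \cite{EG}: in a Grothendieck category, $(\W,\J)$ is a complete cotorsion pair if and only if $\W$ contains a set of generators, and then Gorenstein injective envelopes exist. Such generators, which they call Tate trivial, are available when there is a generator of finite projective dimension, and so on quasi-compact semi-separated schemes. The dual question of covers has been studied by Hua, Li and Zhang \cite{HLZ}.

One would like to remove the hypothesis on generators altogether, or at least to know that envelopes exist without it, in every Grothendieck category or on every scheme. We show that these statements are false, and we identify the obstruction. By Theorem \ref{main}, Tate trivial generators exist if and only if $\J$ is closed under products, and when they do not exist some object has not even a Gorenstein injective preenvelope. The criterion can be checked without exhibiting any generator. For instance it holds as soon as products have finite cohomological dimension. On the other hand it fails in a locally noetherian category which satisfies all the axioms of \cite{EEG} except the one on generators (Theorem \ref{axiom}), so that axiom cannot be dropped from their theorem. We also decide for which affine algebraic groups it holds in the category of representations.

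We then turn to schemes. We prove that the criterion holds on every locally noetherian scheme $X$, with no assumption of quasi-compactness, separation or finite dimension (Theorem \ref{locnoeth}). We deduce that $\Qco(X)$ is a Gorenstein category if and only if $X$ is Gorenstein of finite Krull dimension, and that the dimension of the category is then $\dim X$ (Theorem \ref{gorscheme}). Outside the locally noetherian case, we show that neither of the hypotheses ``quasi-compact'' and ``semi-separated'' in \cite{EG} can be omitted (Theorem \ref{badscheme}). One of these examples also gives a negative answer to a question of Antieau \cite[Question 8.12]{An} on products of quasi-coherent sheaves.

Two ideas in the proof of the main theorem are borrowed. That total acyclicity can be tested on a set of injective objects is due to Estrada and Gillespie, and the passage from preenvelopes to an adjoint is Neeman's \cite{Ne10}. We include proofs of both in the form we need. Our terminology on envelopes and cotorsion pairs is that of \cite{EJ} and \cite{EEG}.

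\section{Gorenstein injective objects and products}

In this section $\A$ is a Grothendieck category and $\K$ is the homotopy category of complexes over $\A$. Objects are regarded as complexes concentrated in degree $0$. We write $Z^nT$ for the $n$-th cycle object of a complex $T$.

\begin{definition}
A complex $T$ of injective objects is totally acyclic if it is exact and $\Hom(E,T)$ is exact for every injective $E$. The objects $Z^nT$ of such complexes are the Gorenstein injective objects. They form the class $\J$, and $\W$ is the class of objects $W$ with $\Ext^1(W,G)=0$ for all $G\in\J$.
\end{definition}

The class $\J$ is closed under direct summands \cite[Proposition 4.11]{SSW}.

\begin{lemma}\label{basic}
An object $W$ is in $\W$ if and only if $\Hom(W,T)$ is exact for every totally acyclic $T$, and then $\Ext^i(W,G)=0$ for all $i\geq 1$ and $G\in\J$. If two terms of a short exact sequence are in $\W$, so is the third. All objects of finite injective dimension or of finite projective dimension are in $\W$.
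\end{lemma}
\begin{proof}
If $T$ is an exact complex of injectives then
\begin{equation}\label{shift}
H^n\Hom(W,T)\cong\Ext^i(W,Z^{n-i}T)\qquad (n\in\Z,\ i\geq 1).
\end{equation}
This gives the first claim and the claim on projective dimension. The rest follows because $\Hom(-,T)$ is exact and the injective objects are in $\W$.
\end{proof}

We first need to bound the size of totally acyclic complexes. For the next two lemmas compare \cite[Sections 2 and 3]{EG} and, in the locally noetherian case, \cite[Section 3]{HLZ}.

\begin{lemma}\label{unions}
Let $D$ be a complex of injective modules over a ring $R$. The class of modules $N$ such that $\Hom_R(N,D)$ is exact is closed under directed unions.
\end{lemma}
\begin{proof}
An infinite directed set is the union of a continuous well-ordered chain of directed subsets of smaller cardinality \cite[Lemma 1.6]{AR}. So by induction on the size of the index set we may assume that $N$ is the union of a continuous chain $(N_\alpha)$ of modules in the class, with $N_0=0$. Then each $N_{\alpha+1}/N_\alpha$ is in the class too.

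Let $f:N\to D^n$ satisfy $df=0$. We construct compatible maps $g_\alpha:N_\alpha\to D^{n-1}$ with $dg_\alpha=f|_{N_\alpha}$, taking unions at limit ordinals. Given $g_\alpha$, extend it to $g'$ on $N_{\alpha+1}$. The cocycle $f-dg'$ vanishes on $N_\alpha$, so it equals $dh$ for some $h$ vanishing on $N_\alpha$. Put $g_{\alpha+1}=g'+h$. The union $g$ of the $g_\alpha$ satisfies $dg=f$.
\end{proof}

\begin{lemma}\label{solution}
For every complex $C$ over $\A$ there is a set $\mathcal S$ of totally acyclic complexes such that every chain map from $C$ to a totally acyclic complex factors through a member of $\mathcal S$.
\end{lemma}
\begin{proof}
Let $U$ be a generator and $R=\Hom(U,U)$. By the Gabriel--Popescu theorem \cite[X.4.1]{St}, the functor $\Phi=\Hom(U,-)$ from $\A$ to right $R$-modules is fully faithful and has an exact left adjoint $Q$. So $Q\Phi\cong 1$ and $\Phi$ preserves injectives. An injective submodule of $\Phi E$ is a direct summand, and hence is $\Phi E'$ for a direct summand $E'$ of $E$.

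Put $\rho=\max(|R|,\aleph_0)$ and $\lambda=2^\rho$. In an injective module, every subset of cardinality at most $\lambda$ lies in an injective submodule of cardinality at most $\lambda$. Indeed, there are at most $\lambda$ homomorphisms from right ideals into a submodule of that size. We adjoin the image of an extension to $R$ of each of them, repeat this $\rho^+$ times, and apply Baer's criterion. Let $\mathcal E$ be a set of representatives of the modules $\Phi E$ with $E$ injective and $|\Phi E|\leq\lambda$. Then $|\mathcal E|\leq 2^\lambda$, and for every injective $E$ the module $\Phi E$ is a directed union of copies of members of $\mathcal E$.

Choose an infinite cardinal $\mu$ with $\mu^\lambda=\mu$ and $\mu\geq|\Phi C^n|$ for all $n$. Let $f:C\to T$ be a chain map with $T$ totally acyclic, and put $D=\Phi T$. We construct a continuous chain $(D_\alpha)_{\alpha<\lambda^+}$ of subcomplexes of $D$, with terms of cardinality at most $\mu$, such that $D_0$ is the image of $\Phi f$ and:

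i) every homomorphism from a right ideal into $D^n_\alpha$ extends to $R\to D^n_{\alpha+1}$;

ii) for $N\in\mathcal E\cup\{R\}$, every coboundary of $\Hom_R(N,D)$ which lies in $\Hom_R(N,D_\alpha)$ is a coboundary of $\Hom_R(N,D_{\alpha+1})$.

\noindent This is possible because each step has at most $\mu$ requirements, and each is met by adjoining at most $\lambda$ elements. Let $D'$ be the union of the chain. Its terms have cardinality at most $\mu$, and any $\lambda$ of their elements lie in a single $D_\alpha$.

By i) the terms of $D'$ are injective. So $D'=\Phi T'$ for a subcomplex $T'\subseteq T$ of injective objects, and $f$ factors through $T'$. By ii) for $N=R$, the cohomology of $D'$ embeds in that of $D$. Applying $Q$ we see that $T'$ is exact. For $N\in\mathcal E$ the complex $\Hom_R(N,D)$ is exact, so by ii) $\Hom_R(N,D')$ is exact. By Lemma \ref{unions}, $\Hom(E,T')=\Hom_R(\Phi E,D')$ is then exact for every injective $E$. Thus $T'$ is totally acyclic. The bound $\mu$ does not depend on $f$, so up to isomorphism there is only a set of such $T'$.
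\end{proof}

The argument of the next lemma is dual to one of Neeman in \cite[Section 1]{Ne10}.

\begin{lemma}\label{reflect}
Suppose that every product of totally acyclic complexes is exact. Then for every object $M$ there is a chain map $M\to T$, with $T$ totally acyclic, such that $\Hom_\K(T,T')\to\Hom_\K(M,T')$ is bijective for every totally acyclic $T'$.
\end{lemma}
\begin{proof}
The totally acyclic complexes form a triangulated subcategory $\T$ of $\K$. Since $\Hom(E,-)$ preserves products, the hypothesis says that $\T$ is closed under products. So idempotents split in $\T$, by the dual of \cite[Proposition 1.6.8]{Ne01}. Moreover every complex $C$ has a $\T$-preenvelope in $\K$, namely the product of all chain maps from $C$ to members of the set $\mathcal S$ of Lemma \ref{solution}.

Let $i:M\to T_0$ be a $\T$-preenvelope, let $C$ be its cone, and let $C\to T_1$ be a $\T$-preenvelope. Denote the composite $T_0\to C\to T_1$ by $g$. Then $gi=0$, and any $h:T_0\to T'$ in $\T$ with $hi=0$ factors through $g$. Form a triangle $T_2\xrightarrow{p}T_0\xrightarrow{g}T_1\to T_2[1]$ in $\T$. The map $i$ lifts through $p$, and the lifting factors through the preenvelope $i$. So $i=pui$ for some $u:T_0\to T_2$. The endomorphism $e=pu$ satisfies $ei=i$ and $ge=0$. Hence for $h:T_0\to T'$ in $\T$ we have
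$$hi=0\iff he=0.$$
Taking $h=1-e$ shows that $e$ is idempotent. Write $e=sr$ with $r:T_0\to T$, $s:T\to T_0$, $rs=1$ and $T\in\T$. We claim that $ri:M\to T$ is the required map. Every map $M\to T'$ has the form $hi=(hs)(ri)$. If $h':T\to T'$ satisfies $h'ri=0$, then $h'r=h're=0$, and so $h'=0$.
\end{proof}

We can now prove the main theorem. The equivalence of 1) and 7), and the fact that they imply 6), are due to Estrada and Gillespie \cite{EG}. We quote their work only for the last of these implications.

\begin{theorem}\label{main}
For a Grothendieck category $\A$ the following are equivalent:

1) $(\W,\J)$ is a complete and hereditary cotorsion pair.

2) $(\W,\J)$ is a cotorsion pair.

3) $\J$ is closed under products.

4) Every product of totally acyclic complexes is exact.

5) Every object has a Gorenstein injective preenvelope.

6) Every object has a Gorenstein injective envelope.

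7) $\W$ contains a generator of $\A$.
\end{theorem}
\begin{proof}
$1)\Rightarrow 2)$ and $6)\Rightarrow 5)$ are trivial.

$2)\Rightarrow 3)$ Let $0\to\prod G_i\to Y\to W\to 0$ be exact with $G_i\in\J$ and $W\in\W$. Each projection $\prod G_i\to G_i$ extends to $Y$, so the sequence splits. Hence $\prod G_i\in\W^\perp=\J$.

$3)\Rightarrow 4)$ and $5)\Rightarrow 4)$ Let $T=\prod T_i$ with each $T_i$ totally acyclic. Then $Z^nT=\prod Z^nT_i$. Under 3) this object is in $\J$. Under 5) all its projections factor through a preenvelope, so it is a retract of an object of $\J$. In either case there is an epimorphism $E\to Z^nT$ with $E$ injective. Since $\Hom(E,T)=\prod\Hom(E,T_i)$ is exact, this epimorphism lifts to $T^{n-1}$. So $T^{n-1}\to Z^nT$ is an epimorphism.

$4)\Rightarrow 1)$ Given $M$, take $M\to T$ as in Lemma \ref{reflect} and put $G=Z^0T$. Embed $M$ in an injective $E$ and add to $T$ the contractible complex $E=E$ in degrees $-1$ and $0$. In this way we may assume that $M\to G$ is a monomorphism.

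Let $T'$ be totally acyclic. We claim that $\Hom_\K(T,T')\to\Hom_\K(G,T')$ is bijective. Consider the degreewise split sequence $0\to T^{\geq 0}\to T\to T^{<0}\to 0$. Every chain map from $T^{<0}$ to a shift of $T'$ is null-homotopic: the homotopy is built by descending induction, using the exactness of the complexes $\Hom(T^m,T')$. The cone of $G\to T^{\geq 0}$ is exact and bounded below, so every chain map from it to a complex of injectives is null-homotopic. These two facts prove the claim.

Applying this to all shifts of $T'$, we find that the surjection $\Hom(G,T')\to\Hom(M,T')$ is a quasi-isomorphism. So its kernel $\Hom(G/M,T')$ is exact, and $G/M\in\W$. Let $W$ be the preimage of $M$ under $T^{-1}\to G$. Then $T^{-1}/W\cong G/M$, so $W\in\W$ by Lemma \ref{basic}. We have obtained exact sequences
$$0\to M\to G\to G/M\to 0,\qquad 0\to Z^{-1}T\to W\to M\to 0$$
with $G,Z^{-1}T\in\J$ and $G/M,W\in\W$. If $M\in\W^\perp$ the first one splits, so $M\in\J$. Hence $(\W,\J)$ is a complete cotorsion pair. It is hereditary by Lemma \ref{basic}.

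$1)\Rightarrow 7)$ A generator is a quotient of some $W\in\W$, and then $W$ is a generator.

$7)\Rightarrow 6)$ By \cite{EG}, if $\W$ contains a set of generators then $(\W,\J)$ is a perfect cotorsion pair, that is, $\W$ is covering and $\J$ is enveloping.
\end{proof}

\medskip
{\bf Remark.} Under these conditions the complex $T$ of Lemma \ref{reflect} depends functorially on $M$ up to homotopy. So Tate cohomology groups $H^i\Hom(Y,T)$ are defined for all objects $Y$ and $M$. By \cite{EG} the pair $(\W,\J)$ is also cogenerated by a set and gives an injective model structure on $\A$.
\medskip

Recall that $\A$ satisfies the Roos axiom AB4$^*$-$n$ if every product of injective resolutions has zero cohomology in degrees greater than $n$. For $n=0$ this says that products are exact. The axiom is implied by the existence of a generator of projective dimension at most $n$ (see \cite{Po}).

\begin{corollary}\label{roos}
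If $\A$ satisfies AB4$^*$-$n$ for some $n$, then the conditions of Theorem \ref{main} hold.
\end{corollary}
\begin{proof}
Let the $T_i$ be exact complexes of injectives. Then $H^m(\prod T_i)$ is the $(n+1)$-st cohomology of a product of injective resolutions of the objects $Z^{m-n-1}T_i$, and so it vanishes.
\end{proof}

We now return to the setting of \cite{EEG}. Let $\Lt$ be the class of objects of finite projective dimension. Let $FPD(\A)$ and $FID(\A)$ be the suprema of the finite projective and of the finite injective dimensions. We write $glGid(\A)\leq n$ if all $n$-th cosyzygies are Gorenstein injective.

\begin{definition}[{\cite[Definition 2.18]{EEG}}]
The category $\A$ is Gorenstein if:

(G1) $\Lt$ coincides with the class of objects of finite injective dimension;

(G2) $FPD(\A)$ and $FID(\A)$ are finite;

(G3) $\Lt$ contains a generator.

\noindent Its dimension is then the maximum of $FPD(\A)$ and $FID(\A)$.
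\end{definition}

By \cite[Theorem 2.24]{EEG}, a Gorenstein category of dimension at most $n$ has $(\W,\J)=(\Lt,\Lt^\perp)$ and $glGid(\A)\leq n$. We need a converse. For categories with enough projectives compare \cite[Theorem 2.27]{EEG}.

\begin{proposition}\label{gorcat}
For $n\geq 0$ the following are equivalent:

1) $\A$ is Gorenstein of dimension at most $n$.

2) $glGid(\A)\leq n$.

3) $\J$ is closed under products and $\id W\leq n$ for all $W\in\W$.

\noindent When they hold, $FPD(\A)=FID(\A)=glGid(\A)$.
\end{proposition}
\begin{proof}
$1)\Rightarrow 2)$ has just been recalled.

$2)\Rightarrow 3)$ We use the usual approximation argument. By induction on $m$ we show that if an $m$-th cosyzygy of $Y$ is in $\J$, then there is an exact sequence $0\to G\to L\to Y\to 0$ with $G\in\J$ and $\id L\leq m$. For $m=0$ this is clear. For $m>0$ take $0\to Y\to E\to Y'\to 0$ with $E$ injective, and $0\to G'\to L'\to Y'\to 0$ with $G'\in\J$ and $\id L'\leq m-1$. Since $\Ext^1(E,G')=0$, the pullback $P=E\times_{Y'}L'$ is isomorphic to $E\oplus G'$. So $P\in\J$, and $P/Y\cong L'$. Choose an epimorphism $E'\to P$ with $E'$ injective and with kernel in $\J$. The preimage $L$ of $Y$ has $E'/L\cong L'$, so it is as required.

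Under 2), therefore, every object $Y$ is a quotient of some $L\in\W$ with $\id L\leq n$, and the quotient map splits if $Y\in\W$. Now 3) follows from Theorem \ref{main}.

$3)\Rightarrow 1)$ For any $Y$, Theorem \ref{main} gives an exact sequence $0\to G\to W'\to Y\to 0$ with $G\in\J$ and $W'\in\W$. If $W\in\W$ then $\Ext^{n+1}(W,W')=0$ and $\Ext^{n+2}(W,G)=0$, so $\Ext^{n+1}(W,Y)=0$. Thus all objects of $\W$ have both dimensions at most $n$. Since $\W$ contains a generator, Lemma \ref{basic} gives 1).

Finally let $\A$ be Gorenstein, so that $\W=\Lt$. Then 3) holds with $n=FID(\A)$, and 2) holds with $n=FPD(\A)$ because the $n$-th cosyzygies lie in $\Lt^\perp=\J$. So both numbers equal the dimension of $\A$, which is $glGid(\A)$.
\end{proof}

Our first example shows that the conditions of Theorem \ref{main} can fail, and that (G3) is independent of (G1) and (G2).

\begin{theorem}\label{axiom}
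There is a locally noetherian Grothendieck category which satisfies {\rm (G1)} and {\rm (G2)}, with $FPD=FID=0$, but satisfies none of the conditions of Theorem \ref{main}.
\end{theorem}
\begin{proof}
Order $\Lambda=\Z\times\{0,1,2,\dots\}$ lexicographically and put $o=(0,0)$. For $a=(i,r)$ write $a+1=(i,r+1)$. Every subset of $\Lambda$ which is bounded below is well ordered. Define
$$g(i,r)=(i-1,r)\quad(i\neq 1),\qquad g(1,r)=(0,r+1).$$
Then $g$ is an order isomorphism $\Lambda\to\Lambda\setminus\{o\}$ with $g(b)<b$. Let $f$ be its inverse. If $O=\{(i,0):i\leq 0\}$, then $g$ maps $\Lambda\setminus O$ onto itself.

Fix a field $k$. Let $\A$ be the category of functors $V$ from $\Lambda$ to $k$-vector spaces such that $V(a)\to V(f(a))$ is zero for all $a\neq o$, and every element of $V(o)$ vanishes in some $V(0,r)$. It is closed under subobjects, quotients and direct sums in the functor category, so it is a Grothendieck category. For $a<b$ let $[a,b)$ be the functor with value $k$ at the $c$ with $a\leq c<b$, with identity maps between these, and with value $0$ elsewhere. A nonzero $v\in V(c)$ generates a subobject $[c,d)$, and the defining conditions give $g(d)\leq c$. The nonzero subobjects of $[c,d)$ are the $[c',d)$ with $c\leq c'<d$. So $\A$ is locally noetherian.

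For $a\neq o$ the functor $P_a=[a,f(a))$ lies in $\A$. We have $\Hom(P_a,V)=V(a)$, so $P_a$ is projective. Put $V(b-)=\varinjlim_{c<b}V(c)$. A morphism from $V$ to $P_{g(b)}=[g(b),b)$ is the same as a linear form on $V(b-)$ which kills the image of $V(c)$ for every $c<g(b)$. These images are zero. For $c\neq o$ this is because $f(c)<b$, and for $c=o$ because $o<g(b)$ forces $b\geq(1,0)$. Hence
\begin{equation}\label{dual}
\Hom(V,P_{g(b)})=\Hom_k(V(b-),k),
\end{equation}
and every $P_a$ is injective. In particular $P_{g(d)}$ is the injective envelope of $[c,d)$. As $\A$ is locally noetherian, every injective object is a direct sum of objects $P_a$, and so is projective.

We claim that every $V\in\W$ is injective. Let $a,b\notin O$ with $a<b<f(a)$. The natural maps form an exact complex
$$\cdots\to P_{f(b)}\to P_{f(a)}\to P_b\to P_a\to P_{g(b)}\to P_{g(a)}\to\cdots,$$
which is totally acyclic because injectives are projective. By Lemma \ref{basic} and \eqref{dual}, the sequence
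\begin{equation}\label{three}
V(a-)\to V(b-)\to V(f(a)-)
\end{equation}
is exact. After splitting off a maximal injective subobject we may assume that $V$ has no nonzero injective subobject. Suppose that $0\neq v\in V(c)$ generates $[c,d)$. Then $g(d)<c$. The elements $a=g(d)+1$ and $b=c+1$ are not in $O$, and $a\leq c<b\leq d<f(a)$. So $v\in V(b-)$ vanishes in $V(f(a)-)$. By \eqref{three} it comes from an element of $V(a-)=V(g(d))$. That element generates the injective object $[g(d),d)$, a contradiction. This proves the claim.

By Lemma \ref{basic}, every object of finite projective or finite injective dimension is now both injective and projective. So (G1) and (G2) hold with $FPD=FID=0$. But no $P_a$ has a nonzero morphism to $[o,o+1)$. Hence $\W$ contains no generator.
\end{proof}

The failure also occurs among familiar categories. Neeman \cite{Ne11} discovered the bad behaviour of products of representations of the additive group $\G_a$ in characteristic $p$, and the dichotomy below is the one found by Hall, Neeman and Rydh \cite{HNR} for compact generation.

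\begin{proposition}\label{groups}
Let $\G$ be an affine group scheme of finite type over an algebraically closed field $k$. The category of rational $\G$-modules satisfies the conditions of Theorem \ref{main} if and only if $k$ has characteristic $0$ or $\G$ has no closed subgroup isomorphic to $\G_a$.
\end{proposition}
\begin{proof}
In characteristic $0$ the projective dimension of a finite dimensional module is at most the dimension of the unipotent radical. So there is a generator of finite projective dimension. Assume from now on that the characteristic is $p>0$.

If $\G$ does not contain $\G_a$, then $\mathbf S=\G_{\rm red}^0$ is a torus, and $\G/\mathbf S$ is finite. So every finite dimensional module $V$ embeds in the finite dimensional injective module $\ind_{\mathbf S}^\G V$. The dual of a finite dimensional injective module $I$ is projective, because $I\otimes M$ is injective for all $M$ \cite[I.3.10]{Ja}. Hence there is a projective generator.

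Now suppose that $\G_a=\Spec k[t]\subseteq\G$. Let $u_i$ be the operator on a module given by the coefficient of $t^{p^i}$ in the coaction of $k[t]$. Each vector is killed by almost all the $u_i$. Modules over the $(r+1)$-st Frobenius kernel $\mathbf H$ of $\G_a$ are modules over the self-injective local algebra $k[u_0,\dots,u_r]/(u_0^p,\dots,u_r^p)$. Since $\mathbf H$ is finite, $\ind_{\mathbf H}^\G$ is exact and restriction to $\mathbf H$ preserves injectives \cite[I.4.12, I.5.13]{Ja}. By adjunction, $\ind_{\mathbf H}^\G T$ is then totally acyclic for every exact complex $T$ of injective $\mathbf H$-modules. So if $W\in\W$, all the complexes $\Hom_{\mathbf H}(W,T)$ are exact. Every $\mathbf H$-module is a cycle module of such a $T$, so $W$ is projective over $\mathbf H$. In particular $W$ is free over $k[u_r]/(u_r^p)$ for every $r$.

Given $w\in W$, choose $r$ with $u_rw=0$. Then $w\in u_r^{p-1}W$, so every morphism from $W$ to the trivial module $k$ kills $w$. Thus $\Hom(W,k)=0$, and $\W$ contains no generator.
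\end{proof}

\section{The category of quasi-coherent sheaves over a scheme}

For every scheme $X$ the category $\Qco(X)$ is a Grothendieck category \cite{EE}. We first let $X$ be locally noetherian. Our aim is to verify condition 4) of Theorem \ref{main} by gluing Krause's result for noetherian rings over an arbitrary affine cover.

We use the following standard facts (see \cite[II.7]{Ha} and \cite[Lemma 2.1.3]{Co}). The injective objects of $\Qco(X)$ are the quasi-coherent sheaves which are injective as $\O_X$-modules, and this property can be checked on an open cover or on stalks. If $E$ is injective then the sheaf $\mathcal{H}om(F,E)$ is flasque for every $F$. If $j:U\to X$ is an open immersion, then $j_*$ preserves quasi-coherence and injectivity, and $E\to j_*(E|_U)$ is a split epimorphism. All complexes below consist of quasi-coherent sheaves.

\begin{definition}
We let $\N(X)$ be the class of complexes $C$ such that the total complex $\Hom(C,S)$ is exact for every exact complex $S$ of injectives. A reflection of a complex $C$ is a chain map $C\to S$ whose cone is in $\N(X)$, where $S$ is an exact complex of injectives.
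\end{definition}

If $C\to S$ is a reflection, then every chain map from $C$ to an exact complex of injectives factors through $S$, uniquely up to homotopy. So a reflection is unique up to homotopy equivalence.

\begin{lemma}\label{local}
Let $X$ be locally noetherian. If $C\in\N(X)$, then $C|_U\in\N(U)$ for every open $U$. Conversely, if $C|_V\in\N(V)$ for all members $V$ of an open cover, then $C\in\N(X)$.
\end{lemma}
\begin{proof}
Let $j:U\to X$ be the inclusion and let $S$ be an exact complex of injectives on $U$. If $V\subseteq X$ is an affine open, then $U\cap V$ is noetherian and separated. So $\Gamma(U\cap V,-)$ has finite cohomological dimension on quasi-coherent sheaves, and $\Gamma(U\cap V,S)$ is exact. Thus $j_*S$ is an exact complex of injectives. The first claim follows from $\Hom(C|_U,S)=\Hom(C,j_*S)$.

For the converse let $S$ be an exact complex of injectives on $X$. The complex $\mathcal H=\mathcal{H}om(C,S)$ consists of flasque sheaves. By the first claim, $\mathcal H(V')$ is exact whenever the open set $V'$ lies in a member of the cover. Let $z\in\mathcal H^n(X)$ be a cocycle. By Zorn's lemma there is a maximal pair $(U,b)$ with $U$ open, $b\in\mathcal H^{n-1}(U)$ and $db=z|_U$. Let $V$ be a member of the cover and choose $b'\in\mathcal H^{n-1}(V)$ with $db'=z|_V$. On $U\cap V$ we have $b-b'=da$ for some $a$, and $a$ extends to $V$. Then $b$ and $b'+da$ glue, so $V\subseteq U$ by maximality. Hence $U=X$ and $z$ is a coboundary.
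\end{proof}

\begin{proposition}\label{glue}
On a locally noetherian scheme every complex $C$ of injectives has a reflection.
\end{proposition}
\begin{proof}
For a noetherian ring, the inclusion of the exact complexes in the homotopy category of complexes of injective modules has a left adjoint \cite[Corollary 4.3]{Kr}. This is the affine case. In general, well-order an affine open cover $(V_\alpha)$ and put $U_\alpha=\bigcup_{\beta<\alpha}V_\beta$. We construct reflections of the $C|_{U_\alpha}$, each of which restricts to the earlier ones as a chain map, and not merely up to homotopy. By Lemma \ref{local}, being a reflection is a local property. So at limit ordinals, and at the end, we simply glue.

For the successor step let $\varphi:C|_U\to S$ be a reflection and let $V$ be an affine open. Put $V'=U\cap V$ and let $j:V'\to V$ be the inclusion. Choose a reflection $\psi:C|_V\to S_V$. Both $\varphi$ and $\psi$ restrict to reflections on $V'$. So there is a homotopy equivalence $h:S|_{V'}\to S_V|_{V'}$ such that $h\varphi$ is homotopic to $\psi$ on $V'$. By flasqueness the homotopy extends to $V$. After changing $\psi$ by it, we have $h\varphi=\psi$ on $V'$. Now form the pullback
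$$\widetilde S=j_*(S|_{V'})\times_{j_*(S_V|_{V'})}S_V.$$
The map $S_V\to j_*(S_V|_{V'})$ is a split epimorphism in each degree, and $j_*h$ is a homotopy equivalence. Hence $\widetilde S$ is a complex of injectives and the projection $\widetilde S\to S_V$ is a homotopy equivalence. It follows that $(\varphi,\psi):C|_V\to\widetilde S$ is a reflection. On $V'$ the other projection identifies $\widetilde S$ with $S$, and this reflection with $\varphi$. So the two glue to a reflection on $U\cup V$.
\end{proof}

\begin{theorem}\label{locnoeth}
If $X$ is a locally noetherian scheme, then every product in $\Qco(X)$ of exact complexes of injectives is exact. So $(\W,\J)$ is a complete and hereditary cotorsion pair in $\Qco(X)$, and every quasi-coherent sheaf has a Gorenstein injective envelope.
\end{theorem}
\begin{proof}
Let $C=\prod S_i$ be such a product and let $C\to S$ be a reflection. Up to homotopy each projection $C\to S_i$ factors through $S$. So $C$ is a retract of $S$ in the homotopy category, and hence is exact. Now apply Theorem \ref{main}.
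\end{proof}

For noetherian schemes the cotorsion pair is already provided by \cite[Theorem 7.12]{Kr}, whose hypothesis of compact generation we have avoided. We can now give the final form of \cite[Theorem 3.8]{EEG}, which asserts that $\Qco(X)$ is Gorenstein for locally Gorenstein closed subschemes of projective space.

\begin{theorem}\label{gorscheme}
Let $X$ be a nonempty locally noetherian scheme. Then $\Qco(X)$ is a Gorenstein category if and only if all local rings of $X$ are Gorenstein and $\dim X<\infty$. In that case
$$FPD(\Qco(X))=FID(\Qco(X))=glGid(\Qco(X))=\dim X.$$
\end{theorem}
\begin{proof}
Suppose that $\Qco(X)$ is Gorenstein of dimension $n$. On each affine open the sheaf $\O_X$ is projective, so $\O_X\in\N(X)$ by Lemma \ref{local}. Hence $\O_X\in\W$, and $\id\O_X\leq n$ by Proposition \ref{gorcat}. Passing to stalks, every local ring has self-injective dimension at most $n$. So it is Gorenstein of Krull dimension at most $n$.

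Conversely, suppose that the local rings are Gorenstein and $\dim X=n<\infty$. If $V=\Spec R$ is an affine open then $\id R\leq n$, so the category of $R$-modules is Gorenstein of dimension at most $n$ \cite[Section 9.1]{EJ}. If $E$ is injective on $X$, then $E|_V$ has finite projective dimension, and $E|_V\in\N(V)$ by \eqref{shift}. So $E\in\N(X)$ by Lemma \ref{local}. This says that every exact complex of injectives on $X$ is totally acyclic.

Consequently every $W\in\W$ lies in $\N(X)$. By Lemma \ref{local}, $W|_V\in\N(V)$ for each affine open $V$, and so $\id W|_V\leq n$ by Proposition \ref{gorcat} applied to $R$-modules. Injectivity is local, so $\id W\leq n$. By Theorem \ref{locnoeth} and Proposition \ref{gorcat}, $\Qco(X)$ is Gorenstein of dimension at most $n$. The equalities follow from the two bounds and Proposition \ref{gorcat}.
\end{proof}

We finally show that Theorem \ref{locnoeth} does not extend to all schemes. The construction is suggested by the plane with a doubled origin, on which there are not enough flat quasi-coherent sheaves (see \cite{SlS}). We replace the plane by a scheme containing arbitrarily thick neighbourhoods of the origin as open subschemes.

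Fix a field $k$ and put
$$B_n=k[x,y]/(x^n,y^n),\qquad B=\prod_{n\geq 1}B_n,\qquad Y=\Spec B.$$
We write $x$ and $y$ also for the corresponding elements of $B$, and put $Y^\circ=D(x)\cup D(y)$. Each $Y_n=\Spec B_n$ is open and closed in $Y$ and is disjoint from $Y^\circ$.

\begin{lemma}\label{hartogs}
Let $F$ be a quasi-coherent sheaf on $Y$ which is free on every $Y_n$, and let $\varphi:F\to\O_Y$ have image in the ideal $(x^m,y)$. If $\sigma\in F(Y^\circ)$ and $\varphi(\sigma)=x^l$ on $D(x)$, then $l\geq m$.
\end{lemma}
\begin{proof}
Write $\sigma=p/x^r$ on $D(x)$ and $\sigma=p'/y^r$ on $D(y)$, with $p,p'\in F(Y)$. Replacing $(p,p',r)$ by $(x^sp,y^sp',r+s)$ for large $s$, we may assume that
$$y^rp=x^rp',\qquad\varphi(p)=x^{r+l}.$$
Choose $n>r+l$ and let $P=F(Y_n)$. Then $P/x^rP$ is free over $k[x,y]/(x^r,y^n)$, where the annihilator of $y^r$ is generated by $y^{n-r}$. So the image of $p$ in $P$ lies in $x^rP+yP$. Applying $\varphi$ and reducing modulo $y$, we get $x^{r+l}\in(x^{r+m})$ in $k[x]/(x^n)$. Since $r+l<n$, this forces $l\geq m$.
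\end{proof}

\begin{theorem}\label{badscheme}
There are schemes $X$ of each of the following two kinds such that $\Qco(X)$ satisfies none of the conditions of Theorem \ref{main}:

1) $X$ is quasi-separated and is the union of two affine opens.

2) $X$ is an open subscheme of an affine scheme, and in particular is separated.
\end{theorem}
\begin{proof}
Suppose that a copy of $Y_n$ is open and closed in a scheme $X$. Then the category of $B_n$-modules is a direct factor of $\Qco(X)$. Since $B_n$ is artinian and self-injective, all its modules are Gorenstein injective. So every $W\in\W$ is projective, and hence free, on $Y_n$. In each case we use this to find an ideal sheaf $M$ which is not a quotient of any $W\in\W$. Then condition 1) of Theorem \ref{main} fails, and so do all the others.

1) Let $X$ be obtained by gluing $Y$ to a second copy $Y'$ along the quasi-compact open $Y^\circ$. Each $Y_n\subseteq Y$ is open and closed in $X$. Let $M$ be the ideal sheaf which is $(x,y)$ on $Y$ and is the unit ideal on $Y'$. Suppose that $\varphi:W\to M$ is an epimorphism with $W\in\W$. As $Y'$ is affine, there is $q\in W(Y')$ with $\varphi(q)=1$. Then $\sigma=q|_{Y^\circ}$ contradicts Lemma \ref{hartogs}, with $l=0$ and $m=1$.

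2) The scheme $\Spec\prod_{m\geq 1}B$ contains pairwise disjoint open and closed copies $Y^{(m)}$ of $Y$. Denote the diagonal images of $x$ and $y$ by the same letters, and let
$$X=D(x)\cup D(y)\cup\bigcup_{m\geq 1}Y^{(m)}.$$
Let $M$ be the ideal sheaf which is the unit ideal on $D(x)\cup D(y)$ and is $(x^m,y)$ on $Y^{(m)}$. Suppose that $\varphi:W\to M$ is an epimorphism with $W\in\W$. As $D(x)$ is affine, there is $q\in W(D(x))$ with $\varphi(q)=1$. As $D(y)$ is affine, $x^lq$ extends to a section $\sigma$ over $D(x)\cup D(y)$ for some $l$. Restricting to $Y^{(m)}$ with $m=l+1$, we again contradict Lemma \ref{hartogs}.
\end{proof}

The Roos axiom holds in $\Qco(X)$ when $X$ is quasi-compact and semi-separated, or noetherian of finite Krull dimension (see \cite{Po} and the references there). Antieau \cite[Question 8.12]{An} asked whether it holds for all quasi-compact and quasi-separated schemes. Corollary \ref{roos} and Theorem \ref{badscheme} show that it does not.

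\begin{corollary}
There is a quasi-compact and quasi-separated scheme $X$ such that $\Qco(X)$ does not satisfy AB4$^*$-$n$ for any $n$.
\end{corollary}

\end{document}
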